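\documentclass[12pt]{article}
\usepackage{amsmath}
\def\bra{\langle}
\def\ket{\rangle}
\def\tr{\mathop{\rm tr}}
\def\ten{\overline{10}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{Exact unitary symmetry sum rules\\ for hadron photoproduction on octet baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dubni\v{c}ka--Dubni\v{c}kov\'a--Kuraev (DDK) sum rules are replaced by sum
rules that are exact in the SU(3) limit. There is a convergent one for each
octet baryon, at every $Q^2$, with no free parameter. It contains the total
cross-section and a unique combination of the $1$, $10$, $\ten$ and $27$ final
states. One-loop counterexamples show that no difference of total
cross-sections obeys a universal sum rule of DDK type by itself. If exotic
states are absent, exactly one combination does. Under two-component duality
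we also find the complete allowed region for the octet integrals in terms of
nucleon radii and magnetic moments.
\end{abstract}

\section{Introduction}

In 1967 Gottfried \cite{Gottfried} used the nonrelativistic quark model to
connect the photoabsorption cross-section of the proton with its charge radius
and magnetic moment,
\beq
\frac{1}{4\pi^2\alpha}\int\frac{d\omega}{\omega}\,\sigma_{tot}^{\gamma p}(\omega)
=\frac13\bra r^2_{Ep}\ket+\frac{1-\mu_p^2}{4m^2}.
\label{G}
\eeq
The integral diverges because of Pomeron exchange.

Barto\v{s}, Dubni\v{c}ka and Kuraev \cite{BDK} proposed a convergent version for
the proton--neutron difference, and DDK \cite{DDK} extended it to all pairs of
octet baryons. Their derivation assumes that the left-hand cuts of the two
targets cancel. Zamiralov \cite{Z} then fitted the DDK values with three
parameters, using an ansatz additive in the squared quark charges.

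Here we derive the unitary structure of these integrals from current algebra,
with no quark ansatz. The main result is the set of exact sum rules
(\ref{main}), (\ref{main0}). It supplies the terms that make Eq.~(\ref{G})
convergent and true in the SU(3) limit. We then determine which combinations of
total cross-sections obey a sum rule without these terms, and we bound the
others.

The input is the Adler sum rule \cite{Adler} and its real-photon limit, the
Cabibbo--Radicati sum rule \cite{CR,BH}. Resolving such rules into $s$-channel
representations is a standard method; see \cite{BMT} for a general treatment.
Two-body charge correlations are familiar from photonuclear sums \cite{LB} and
from quark--hadron duality \cite{CI}. It is also known that, in the scaling
region, the absence of exotics leads to parton-model relations \cite{CG,Kit}.
We have not found the real-photon sum rules, the uniqueness statement or the
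bounds given below in earlier work.

\section{DDK sum rules and their one-loop test}

We work to lowest order in $\alpha$ and write
\beq
I[\sigma]=\frac{1}{4\pi^2\alpha}\int_{\omega_{thr}}^\infty
\frac{d\omega}{\omega}\,\sigma(\omega),\qquad
L_B=\frac13 e_B\bra r^2_{1B}\ket-\frac{\kappa_B^2}{4m^2},
\label{IL}
\eeq
with $I_B=I[\sigma_B]$ and $\sigma_B=\sigma_{tot}^{\gamma B}$. The radius
$\bra r^2_{1B}\ket=-6\,dF_{1B}/dQ^2|_{0}$ is \emph{not} divided by the charge.
For $\Sigma^0$ and $\Lambda$ we include the transition moment,
$\kappa_B^2\to\kappa_B^2+\kappa^2_{\Sigma\Lambda}$, as pointed out in \cite{Z}.
The right-hand side of Eq.~(\ref{G}) is $L_p$, and the DDK sum rules read
\beq
L_B-L_{B'}=8\,(I_B-I_{B'}).
\label{DDK}
\eeq

Let $H_B(\nu,Q^2)$ be the structure function $W_2$, elastic peak included. The
peak contributes $F_1^2+Q^2F_2^2/4m^2$ to $\int d\nu\,H_B$, and the inelastic
part tends to $Q^2\sigma_B/(4\pi^2\alpha\nu)$ as $Q^2\to0$. Hence, for
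convergent combinations,
\beq
S_B(Q^2)\equiv\int d\nu\,H_B=e_B^2-Q^2(L_B-I_B)+o(Q^2).
\label{slope}
\eeq
Two corrections to the earlier numbers follow.

First, $L_B$ and $I_B$ enter with equal weight, as in Eq.~(\ref{G}), and there
is no factor 8. (An earlier version \cite{DBK} has a factor 4.) The integral
over the data quoted in \cite{BDK}, $1.92\pm0.32$~mb, therefore means
\beq
\xi\equiv I_p-I_n=0.24\pm0.04\ {\rm mb},\qquad\mbox{while}\qquad
L_p-L_n=2.04\ {\rm mb}.
\label{xi}
\eeq

Second, $e_B\bra r^2_{1B}\ket$ comes from the slope of $F_1^2$ and is positive
for $\Sigma^-$ and $\Xi^-$. In the numerical values of \cite{DDK,Z} it enters
with a negative sign.

Removing the factor 8 does not repair Eq.~(\ref{DDK}), as a model in which all
integrals converge shows. Let the baryon have a Yukawa coupling $f$ to a Dirac
fermion (mass $m_1$, charge $e_1$) and a scalar (mass $m_2$, charge $e_2$), with
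$m_1+m_2>m$. In a frame with $q^+=0$, the three tree graphs for
$\gamma^*B\to1+2$ give the following matrix element of $J^+/2P^+$:
\beq
T=e_1\Psi(x,{\bf k}-(1-x){\bf q})+e_2\Psi(x,{\bf k}+x{\bf q})
-(e_1+e_2)\Psi(x,{\bf k}).
\label{T}
\eeq
Here $x$ and ${\bf k}$ are the light-front fraction and relative transverse
momentum of the fermion, and
\beq
\Psi=\frac{f\sqrt{1-x}}{{\bf k}^2+\Delta}\,\big(m_1+xm,\ k_x+ik_y\big),\qquad
\Delta=(1-x)m_1^2+xm_2^2-x(1-x)m^2>0 .
\eeq
Up to phases, the two components are the helicity non-flip and flip wave
functions \cite{BHMS}. Instantaneous terms are absent because $(\gamma^+)^2=0$.

The inelastic part of $S_B$ is $\int dx\,d^2k\,|T|^2/16\pi^3$. The form factors
are the overlaps of $\Psi$ with the first two terms of Eq.~(\ref{T}), with
$F_1(0)$ normalized to $e_B$. Expanding in ${\bf q}$, we obtain at order $f^2$
\begin{align}
I_B&=\int_0^1dx\,w\,\big\bra[(1-x)e_1-xe_2]^2\big\ket_B,\nonumber\\
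\tfrac13\bra r^2_{1B}\ket&=\int_0^1dx\,w\,\big\bra(1-x)^2e_1+x^2e_2\big\ket_B,
\label{loop}\\
\kappa_B&=\frac{f^2m}{8\pi^2}\int_0^1dx\,\frac{(1-x)(m_1+xm)}{\Delta}\,
\big\bra(1-x)e_1-xe_2\big\ket_B,\nonumber
\end{align}
where the brackets on the right are flavour averages and
\beq
w(x)=\frac12\int\frac{d^2k}{16\pi^3}|\nabla_{\bf k}\Psi|^2
=\frac{f^2(1-x)}{48\pi^2}\left[\frac{(m_1+xm)^2}{\Delta^2}+\frac2\Delta\right].
\eeq
Since $e_B=e_1+e_2$ and $\kappa_B^2=O(f^4)$, it follows that
\beq
L_B-I_B=K\,\bra e_1e_2\ket_B,\qquad K=\int_0^1w\,dx>0.
\label{defect}
\eeq
If one constituent is neutral, $L_B=I_B$, which confirms the normalization. In
general a charge correlation remains, and it differs from one baryon to another.

We shall use three SU(3) symmetric versions of the model. The fermion and the
scalar belong to $3\otimes\bar3$ (model I), $3\otimes6$ (model II) or
$\bar3\otimes\bar6$ (model III). In model I the flavour wave function is the
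usual octet matrix. In model II a baryon $qqq'$ is $q'(qq)$ with probability
$2/3$ and $q(qq')$ with probability $1/3$. The $\Sigma^0$ is $s(ud)$, $u(ds)$,
$d(us)$ with probabilities $2/3$, $1/6$, $1/6$, and for the $\Lambda$ these are
$0$, $1/2$, $1/2$. Model III is the conjugate of model II. The resulting values of
$\bra e_1e_2\ket_B$ are in Table~1. For $p-n$, Eq.~(\ref{defect}) gives
$K/3$, $K/9$ and $5K/9$, in place of zero.

\section{Unitary symmetry relations}

From now on SU(3) is exact unless stated otherwise. Baryons are traceless
matrices with $|B|^2\equiv\tr B^\dagger B=1$. In terms of matrix units,
\begin{gather*}
p=E_{13},\quad n=E_{23},\quad \Sigma^+=E_{12},\quad \Sigma^-=E_{21},\quad
\Xi^-=E_{31},\quad \Xi^0=E_{32},\\
\Sigma^0={\rm diag}(1,-1,0)/\sqrt2,\qquad \Lambda={\rm diag}(1,1,-2)/\sqrt6 .
\end{gather*}
Let $H(X,B)$ be the spin-averaged $W_2$ for absorption of the current
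$\bar q\gamma^\mu Xq$, with $X$ traceless. Our only dynamical input in this
section is the Adler sum rule \cite{Adler},
\beq
\int d\nu\,[H(X,B)-H(X^\dagger,B)]=\tr B^\dagger\big[[X^\dagger,X],B\big],
\label{Adler}
\eeq
valid at every $Q^2$. We assume, as in \cite{CR}, that it may be differentiated
under the integral at $Q^2=0$.

$H$ is an invariant Hermitian form on
$8\otimes8=1\oplus8\oplus8\oplus10\oplus\ten\oplus27$. By Schur's lemma it is
specified by four eigenvalues $H_R$, $R=1,10,\ten,27$, and a $2\times2$ octet
matrix, which is real by time reversal. Thus it contains seven real functions of
$\nu$ and $Q^2$. We write
\begin{align}
H(X,B)={}&a_1|XB|^2+a_2|X^\dagger B|^2+b_1|BX|^2+b_2|BX^\dagger|^2\nonumber\\
&+g_1|\tr XB|^2+g_2|\tr X^\dagger B|^2+h\,|X|^2|B|^2 .
\label{form}
\end{align}
The independence of these seven structures is checked below.

Consider the tensor $X^i_jB^k_l$. The structures with coefficients $a_1,b_1,g_1$ are
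squared norms of its contractions, so they vanish on $10$, $\ten$ and $27$. Those
with $a_2,b_2,g_2$ exchange the upper indices, the lower indices and both,
respectively. The normalized singlet is
$(\delta^i_l\delta^k_j-\frac13\delta^i_j\delta^k_l)/\sqrt8$. This gives
\begin{align}
H_{27}&=h+a_2+b_2+g_2,\nonumber\\
H_{10}&=h+a_2-b_2-g_2,\qquad H_{\ten}=h-a_2+b_2-g_2,\label{eig}\\
H_1&=h+\tfrac83(a_1+b_1)-\tfrac13(a_2+b_2)+8g_1+g_2.\nonumber
\end{align}

Put $a_\pm=a_1\pm a_2$, and define $b_\pm$, $g_\pm$ in the same way. For a proton
target and $X=E_{21},E_{32},E_{31}$, the integrand of Eq.~(\ref{Adler}) is
$a_-$, $b_-$ and $a_-+b_-+g_-$. The right-hand sides are $1$, $1$ and $2$.
Therefore
\beq
\int d\nu\,a_-=\int d\nu\,b_-=1,\qquad\int d\nu\,g_-=0 .
\label{three}
\eeq

The seven linear forms $a_-,b_-,g_-,H_1,H_{10},H_{\ten},H_{27}$ are independent.
Indeed, if all but $H_1$ vanish, then $a_1=a_2=b_1=b_2=-h$ and $g_1=g_2=h$, so that
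$H_1=16h/3$. In particular $H\equiv0$ forces all seven coefficients to vanish,
and Eq.~(\ref{form}) is the general form.

For the photon, $X={\rm diag}(2,-1,-1)/3$, and
\begin{gather}
H_n=H_{\Xi^0}=\tfrac19(a_++b_+)+\tfrac23h,\nonumber\\
H_p=H_{\Sigma^+}=H_n+\tfrac13a_+,\qquad
H_{\Sigma^-}=H_{\Xi^-}=H_n+\tfrac13b_+,\label{photon}\\
H_{\Sigma^0}-H_n=3(H_\Lambda-H_n)=\tfrac16(a_++b_++3g_+).\nonumber
\end{gather}
So the differences depend on exactly three functions, $a_+,b_+,g_+$, at each
energy. This is the familiar $8\oplus8\oplus27$ pattern of second-order
electromagnetic effects \cite{CGl}. The symmetric limit of the additive ansatz of
\cite{Z} is the special case $g_+=0$, in which the isotensor difference
$H_{\Sigma^+}+H_{\Sigma^-}-2H_{\Sigma^0}=-g_+$ vanishes.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|rrrr|rrr|}\hline
 &\multicolumn{4}{c|}{$48\,c_{BR}$}&\multicolumn{3}{c|}{$18\,\bra e_1e_2\ket_B$}\\
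$B$&$1$&$10$&$\ten$&$27$&I&II&III\\ \hline
$p,\ \Sigma^+$&$4$&$-8$&$8$&$-36$&$4$&$-4$&$4$\\
$\Sigma^-,\ \Xi^-$&$4$&$8$&$-8$&$-36$&$4$&$4$&$-4$\\
$n,\ \Xi^0$&$-2$&$-12$&$-12$&$-6$&$-2$&$-6$&$-6$\\
$\Sigma^0$&$-5$&$-6$&$-6$&$-15$&$-5$&$-3$&$-3$\\
$\Lambda$&$-3$&$-10$&$-10$&$-9$&$-3$&$-5$&$-5$\\ \hline
\end{tabular}
\caption{Coefficients of the exact sum rules, and charge correlations in the
three one-loop models.}
\end{center}
\end{table}

Now take the constants $c_{BR}$ of Table~1. Substitution of Eqs.~(\ref{eig}) and
(\ref{photon}) gives the identities
\beq
H_B+\sum_Rc_{BR}H_R=
\begin{cases}
\frac23a_-+\frac13b_-+\frac23g_-,&B=p,\Sigma^+,\\[2pt]
\frac13a_-+\frac23b_-+\frac23g_-,&B=\Sigma^-,\Xi^-,\\[2pt]
-\frac13g_-,&B=n,\Xi^0,\Sigma^0,\Lambda.
\end{cases}
\label{ident}
\eeq
By the independence just shown, no other constants turn the left-hand side into a
combination of Adler integrands. Equation~(\ref{three}) then gives our main
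result: \emph{for each octet baryon and every $Q^2$,}
\beq
\int d\nu\,\Big[H_B+\sum_Rc_{BR}H_R\Big]=e_B^2 .
\label{main}
\eeq
The integral converges whenever the Adler integrals do. In particular the
singlet exchange $h$ cancels, since $\sum_Rc_{BR}=-2/3$ in every row.

The elastic peak is a pure octet and does not contribute to $H_R$. Define
$\sigma_R$ by $H_R\to Q^2\sigma_R/(4\pi^2\alpha\nu)$. The term of order $Q^2$
in Eq.~(\ref{main}) is
\beq
\frac13e_B\bra r^2_{1B}\ket-\frac{\kappa_B^2}{4m^2}=
\frac1{4\pi^2\alpha}\int\frac{d\omega}{\omega}
\Big[\sigma_{tot}^{\gamma B}+\sum_Rc_{BR}\,\sigma_R\Big].
\label{main0}
\eeq
Subtracting two of these equations gives the exact form of each of the 28 DDK
relations. The SU(3) relations for form factors \cite{CGl} give
$L_{\Sigma^+}=L_p$, $L_{\Xi^0}=L_{\Sigma^0}=L_\Lambda=L_n$, and
\beq
L_{\Sigma^-}=L_{\Xi^-}=\frac{\bra r^2_{1p}\ket+\bra r^2_{1n}\ket}{3}
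-\frac{(\kappa_p+\kappa_n)^2}{4m^2}.
\eeq
Thus all left-hand sides are fixed by nucleon data.

Each $\sigma_R$ is proportional to a partial cross-section for real photons. The
Clebsch--Gordan coefficients \cite{deSwart} give
\beq
\sigma^{\gamma\Sigma^0\to1}=\frac{\sigma_1}{16},\quad
\sigma^{\gamma p\to10}=\sigma^{\gamma n\to10}=\frac{\sigma_{10}}6,\quad
\sigma^{\gamma n\to\ten}=\frac{\sigma_{\ten}}6,\quad
\sigma^{\gamma p\to27}=\frac{3\sigma_{27}}{10}.
\label{CGw}
\eeq
For example, the convergent form of Gottfried's relation (\ref{G}) is
\beq
\frac13\bra r^2_{Ep}\ket+\frac{1-\mu_p^2}{4m^2}=
I\Big[\sigma_{tot}^{\gamma p}+\tfrac43\sigma^{\gamma\Sigma^0\to1}
-\sigma^{\gamma p\to10}+\sigma^{\gamma n\to\ten}
-\tfrac52\sigma^{\gamma p\to27}\Big].
\label{proton}
\eeq

The models of Section~2 provide an independent check. The dipole operator
$(1-x)e_1-xe_2$ equals $e_1-xe_B$, and only $e_1$ leads out of the octet. We have
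$|\bra1|e_1|\Sigma^0\ket|^2=1/6$ in model I and $|\bra10|e_1|p\ket|^2=2/9$ in
model II. So the only non-octet integrals are $I[\sigma_1]=8K/3$ in model I,
$I[\sigma_{10}]=4K/3$ in model II and $I[\sigma_{\ten}]=4K/3$ in model III. With
these values Eq.~(\ref{main0}) reproduces Eq.~(\ref{defect}) for all fifteen
model entries of Table~1.

We next ask which relations involve total cross-sections only. For any quantity
$Y_B$ let
\beq
{\cal D}[Y]=3(Y_p-Y_n)-(Y_{\Sigma^+}+Y_{\Sigma^-}-2Y_{\Sigma^0}).
\eeq
Applied to the four columns $c_{BR}$, ${\cal D}$ gives $0,0,1,-1$. Assume, as DDK
do, that integrals of differences converge. Then
\begin{align}
{\cal D}[S]&=1+\int d\nu\,(H_{27}-H_{\ten}),\label{DS}\\
{\cal D}[I]&=\frac{\bra r^2_{1p}\ket-\bra r^2_{1n}\ket}{3}
-\frac{\kappa_p^2-2\kappa_p\kappa_n-2\kappa_n^2}{4m^2}
+I[\sigma_{27}-\sigma_{\ten}].\label{DI}
\end{align}
The remainders involve exotic channels only. They vanish if these channels are
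empty or contain only a flavour-blind background.

This combination is the only one, in the following sense. Suppose that
$\sum_B\lambda_BI_B$, with $\sum_B\lambda_B=0$, is a universal smooth function of
the Dirac radii and anomalous moments at fixed $m$. We allow any function and
any normalization.

\emph{If the relation holds in models I and II, which have no exotic final
states, the combination is a multiple of ${\cal D}$ modulo the identities
(\ref{photon}). If it also holds in model III, it vanishes by those identities.}

To prove this, keep the terms of order $f^2$, so that the relation becomes linear
in the radii and moments. Put $m_1=x_0m(1+\epsilon)$ and
$m_2=(1-x_0)m(1+\epsilon)$, with $0<x_0<1$. Then
\[
\Delta/m^2=(x-x_0)^2+(2\epsilon+\epsilon^2)\,[(1-x)x_0^2+x(1-x_0)^2].
\]
As $\epsilon\to0^+$ we have $K\sim\epsilon^{-3/2}$,
$\kappa_B=O(\epsilon^{-1/2})$ and $w/K\to\delta(x-x_0)$. Divide the relation by
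$K$ and use Eq.~(\ref{loop}). The moments drop out. All remaining terms are
proportional to $(1-x_0)^2$ or $x_0^2$, except for
\[
-2x_0(1-x_0)\sum_B\lambda_B\bra e_1e_2\ket_B .
\]
These three polynomials in $x_0$ are independent. Hence
$\sum_B\lambda_B\bra e_1e_2\ket_B=0$ in each model.

By Eq.~(\ref{photon}), any combination reduces to
$l_1(p-n)+l_2(\Sigma^--n)+l_3(\Sigma^0-n)$. From Table~1, the three conditions are
\beq
6l_1+6l_2-3l_3=0,\qquad 2l_1+10l_2+3l_3=0,\qquad 10l_1+2l_2+3l_3=0 .
\eeq
The first two give $(l_1,l_2,l_3)\propto(2,-1,2)$, which is ${\cal D}$. The third
then forces $l_1=l_2=l_3=0$. This proves the statement. No sum rule of the type
(\ref{DDK}) can therefore follow from analyticity, unitarity, gauge invariance
and SU(3) alone.

\section{Bounds on the octet integrals}

We now add a hypothesis, two-component duality \cite{FH}. The inelastic part of
$H$ is taken to be a background proportional to $|X|^2|B|^2$ plus a non-negative
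resonant part. The latter contains only $1$, $8$ and $10$ and has convergent
integrals. The results of this section are conditional on this hypothesis.

Let $J_B$ be the resonant part of $I_B$, so that $I_B-I_{B'}=J_B-J_{B'}$. Let
$s\ge0$ and $d\ge0$ be the resonant parts of $I[\sigma^{\gamma\Sigma^0\to1}]$ and
$I[\sigma^{\gamma p\to10}]$. The background cancels in Eq.~(\ref{main0}), which
becomes
\begin{gather}
J_p=L_p-\tfrac43s+d,\qquad J_{\Sigma^-}=L_{\Sigma^-}-\tfrac43s-d,\qquad
J_n=L_n+\tfrac23s+\tfrac32d,\nonumber\\
J_{\Sigma^0}=L_n+\tfrac53s+\tfrac34d,\qquad J_\Lambda=L_n+s+\tfrac54d .
\label{J}
\end{gather}
The proton--neutron integral is $\xi=L_p-L_n-2s-d/2$. Eliminating $s$, we can
express every hyperon integral through $\xi$ and $d$. Both are defined by
photoproduction on nucleons.

Positivity restricts these two numbers. The amplitude for producing any octet
state is a combination of the traceless parts of $XB$ and $BX$, with coefficients
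$u$ and $v$. For photons on $p$, $n$ and $\Sigma^-$ it equals $(2u-v)/3$,
$-(u+v)/3$ and $(2v-u)/3$. Regard these as vectors $A_p$, $A_n$, $A_{\Sigma^-}$
in the space of final states, with the weight of $I$. They sum to zero.

The decuplet contributes $d$ to $J_p$ and $J_n$. It does not contribute to
$J_{\Sigma^-}$, by $U$-spin. Therefore
\[
\|A_p\|^2=J_p-d,\qquad\|A_n\|^2=J_n-d,\qquad\|A_p+A_n\|^2=J_{\Sigma^-}.
\]
Define $N=L_{\Sigma^-}+2L_n$ and $U=\|A_p-A_n\|^2$. Equation~(\ref{J}) gives
\beq
U=2L_p+2L_n-L_{\Sigma^-}+2d,\qquad 3J_{\Sigma^-}=2N+2\xi-U .
\eeq
The scalar product of $A_p-A_n$ and $A_p+A_n$ is $\xi$, so $UJ_{\Sigma^-}\ge\xi^2$.
Together with $d\ge0$ and $s\ge0$, this gives the region
\beq
(U-N-\xi)^2+3\xi^2\le(N+\xi)^2,\qquad 0\le d\le2(L_p-L_n-\xi).
\label{ellipse}
\eeq
It is an ellipse in the $(\xi,d)$ plane, cut by two straight lines.

For the physical case $N>0$, this region cannot be reduced without further
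input. At any of its points $N+\xi>0$, so the Gram matrix of $A_p\pm A_n$ is
non-negative. It can be realized by two narrow octets. Adding one singlet and
one decuplet of strengths $s$ and $d$ then satisfies the $p$, $n$ and $\Sigma^-$
sum rules. By Eq.~(\ref{ident}), these are equivalent to all three
Cabibbo--Radicati rules.

For numbers we take $\bra r^2_{1p}\ket=5.98$~mb, $\bra r^2_{1n}\ket=0.14$~mb,
$\kappa_p=1.793$ and $\kappa_n=-1.913$ as in \cite{Z}, with $m=0.939$~GeV. Then
$L_p=1.638$~mb, $L_n=-0.404$~mb, $L_{\Sigma^-}=2.038$~mb and $N=1.23$~mb. The
ellipse alone requires $(N+\xi)^2\ge3\xi^2$, that is,
\beq
-0.45\ {\rm mb}=-\frac{\sqrt3-1}{2}N\ \le\ I_p-I_n\ \le\ \frac{\sqrt3+1}{2}N
=1.68\ {\rm mb}.
\eeq
This bound uses no cross-section data. It contains the measured value in
Eq.~(\ref{xi}) and excludes $I_p-I_n=L_p-L_n$.

We take $\xi=0.24$~mb from \cite{BDK} without re-evaluating the data. Then
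Eq.~(\ref{ellipse}) gives $0\le d\le1.23$~mb, and the resulting differences are
listed in Table~2. As a rough guide, the narrow-width formula
$d\approx\Gamma_{\gamma}/(2\alpha k^3)$ for the $\Delta(1232)$, with
$\Gamma_\gamma\approx0.7$~MeV and $k=0.259$~GeV \cite{PDG}, gives
$d\approx1.1$~mb.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
Targets&Fit of \cite{Z}, divided by 8&Eq.~(\ref{J})&Range at $\xi=0.24$\\ \hline
$p-n$&$0.25$&$\xi$&input\\
$p-\Sigma^+$&$0$&$0$&$0$\\
$\Sigma^+-\Sigma^0$&$0.25$&$d+\frac32\xi-1.02$&$[-0.66,\ 0.56]$\\
$\Sigma^0-\Sigma^-$&$0.25$&$d-\frac32\xi+0.62$&$[0.26,\ 1.49]$\\
$\Sigma^0-\Lambda$&$0$&$0.68-\frac13\xi-\frac23d$&$[-0.22,\ 0.60]$\\
$\Xi^0-\Xi^-$&$0.19$&$2d-\xi-0.40$&$[-0.64,\ 1.81]$\\
$\Sigma^--\Xi^-$&$-0.08$&$0$&$0$\\ \hline
\end{tabular}
\caption{The integrals $I_B-I_{B'}$ in mb. The last two columns assume SU(3) and
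two-component duality.}
\end{center}
\end{table}

The isotensor combination does not depend on $d$. Equation~(\ref{DI}) gives
\beq
I_{\Sigma^+}+I_{\Sigma^-}-2I_{\Sigma^0}=3\xi-1.64\ {\rm mb}=-0.92\pm0.12\ {\rm mb},
\label{iso}
\eeq
whereas any isospin symmetric additive ansatz gives zero. The error shown is that
of $\xi$ only. The accuracy of the duality hypothesis can be judged at large
$Q^2$. There the isotensor term has no leading-twist part, and
Eq.~(\ref{DS}) without its remainder becomes $S_p-S_n=1/3$. The measured value
$0.235\pm0.026$ \cite{NMC} corresponds to a remainder of $-0.30\pm0.08$.

Finally, ${\cal D}$ contains only differences within isomultiplets, so its
convergence does not require an SU(3) symmetric Pomeron. Its sensitivity to
symmetry breaking can be seen in a model with three point quarks at transverse
positions ${\bf b}_i$ and an arbitrary strange quark mass. Closure gives
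$S_B=\bra|\sum_ie_i\exp(i{\bf q}\cdot{\bf b}_i)|^2\ket$, and so
$L_B-I_B=\frac12\sum_{i<j}e_ie_j\bra{\bf b}_{ij}^2\ket$, with
${\bf b}_{ij}={\bf b}_i-{\bf b}_j$. Using isospin only, we find
\beq
{\cal D}[L]-{\cal D}[I]=\tfrac12\big(\bra{\bf b}_{uu}^2\ket_p
-\bra{\bf b}_{uu}^2\ket_{\Sigma^+}\big).
\eeq
All light--strange separations cancel. In this model the strange quark affects
the relation only by changing the distance between the two $u$ quarks.

\section{Conclusion}

In the SU(3) limit each octet baryon obeys the convergent sum rule (\ref{main}),
whose real-photon form is Eq.~(\ref{main0}). Its coefficients are fixed by
current algebra and nothing is fitted. These relations replace the DDK sum
rules, which omit the non-octet terms and fail at one loop.

Among differences of total cross-sections, only the combination (\ref{DI}) is
determined by radii and magnetic moments, and only up to exotic contributions.
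Under two-component duality, all differences follow from two nucleon integrals
confined to the region (\ref{ellipse}). We have not calculated the SU(3)-breaking
corrections in QCD, and the numerical values of Section~4 are subject to them.

\begin{thebibliography}{99}
\bibitem{Gottfried} K. Gottfried, Phys. Rev. Lett. {\bf 18} (1967) 1174.
\bibitem{BDK} E. Barto\v{s}, S. Dubni\v{c}ka and E.A. Kuraev,
Phys. Rev. D {\bf 70} (2004) 117901, hep-ph/0303194.
\bibitem{DDK} S. Dubni\v{c}ka, A.Z. Dubni\v{c}kov\'a and E.A. Kuraev,
Phys. Rev. D {\bf 75} (2007) 057901, hep-ph/0702262.
\bibitem{Z} V.S. Zamiralov, arXiv:1711.02382.
\bibitem{Adler} S.L. Adler, Phys. Rev. {\bf 143} (1966) 1144.
\bibitem{CR} N. Cabibbo and L.A. Radicati, Phys. Lett. {\bf 19} (1966) 697.
\bibitem{BH} S.R. Beane and T.J. Hobbs, arXiv:1512.00098.
\bibitem{BMT} B. Bellazzini, L. Martucci and R. Torre, arXiv:1405.2960.
\bibitem{LB} J.S. Levinger and H.A. Bethe, Phys. Rev. {\bf 78} (1950) 115;
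L.L. Foldy, Phys. Rev. {\bf 107} (1957) 1303.
\bibitem{CI} F.E. Close and N. Isgur, Phys. Lett. B {\bf 509} (2001) 81,
hep-ph/0102067.
\bibitem{CG} F.E. Close and F.J. Gilman, SLAC-PUB-1103 (1972).
\bibitem{Kit} S. Kitakado, DESY 74/24 (1974).
\bibitem{DBK} S. Dubni\v{c}ka, E. Barto\v{s} and E.A. Kuraev, hep-ph/0401006.
\bibitem{BHMS} S.J. Brodsky, D.S. Hwang, B.-Q. Ma and I. Schmidt,
Nucl. Phys. B {\bf 593} (2001) 311.
\bibitem{CGl} S. Coleman and S.L. Glashow, Phys. Rev. Lett. {\bf 6} (1961) 423.
\bibitem{deSwart} J.J. de Swart, Rev. Mod. Phys. {\bf 35} (1963) 916.
\bibitem{FH} P.G.O. Freund, Phys. Rev. Lett. {\bf 20} (1968) 235;
H. Harari, Phys. Rev. Lett. {\bf 20} (1968) 1395.
\bibitem{PDG} C. Patrignani {\it et al.} (Particle Data Group),
Chin. Phys. C {\bf 40} (2016) 100001.
\bibitem{NMC} M. Arneodo {\it et al.} (NMC), Phys. Rev. D {\bf 50} (1994) R1.
\end{thebibliography}
\end{document}
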